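\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hc}{\hat{c}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Llarull's Rigidity Theorem and its Generalization to Convex
Hypersurfaces without an Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an area non-increasing map of nonzero degree from a closed spin
manifold $M$ of dimension $n\geqslant 3$ to a closed strictly convex
hypersurface $X\subset\R^{n+1}$. If the scalar curvatures satisfy
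$k^{TM}\geqslant k^{TX}\circ f$, then $f$ is an isometry. This is due to
Llarull for the sphere and to Li, Su and Wang for odd $n$. We give an
elementary proof, the same for all $n$, from the untwisted Lichnerowicz formula
and the spectrum of the harmonic oscillator. It uses no index theorem,
characteristic class or $K$-theory, and it does not compute the curvature of
any twisting bundle.
\end{abstract}

\section{Introduction}

The Lichnerowicz formula turns a harmonic spinor into an upper bound for the
scalar curvature, and the spinor is usually supplied by an index theorem. The
best known sharp result of this kind is due to Llarull \cite{Ll}. Throughout,
manifolds are connected, maps are smooth, and $k^{TM}$ denotes the scalar
curvature of $M$.

\begin{thm}[Llarull]\label{sphere}
Let $M$ be a closed Riemannian spin manifold of dimension $n\geqslant3$ with
$k^{TM}\geqslant n(n-1)$. Then every $(1,\Lambda^2)$-contracting map of nonzero
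degree from $M$ to the unit sphere $\Sp^n$ is an isometry.
\end{thm}

Llarull applied the Atiyah--Singer theorem on $M$ for even $n$ and on
$M\times\Sp^1$ for odd $n$; see also \cite{BBHW}. In response to questions of
Gromov \cite{Gr}, Li, Su and Wang \cite{LSW} handled odd $n$ on $M$ itself, by
means of Getzler's formula for the spectral flow \cite{Ge}. Their main result,
\cite[Theorem 1.2]{LSW}, is the odd-dimensional case of the next theorem. For
even $n$, see \cite{GS,BZ}. As in \cite{LSW}, strictly convex means that all
principal curvatures are positive.

\begin{thm}\label{convex}
Let $M$ be a closed Riemannian spin manifold of dimension $n\geqslant3$, and let
$X\subset\R^{n+1}$ be a closed strictly convex hypersurface with the induced
metric. If $f:M\to X$ is a $(1,\Lambda^2)$-contracting map of nonzero degree and
$k^{TM}\geqslant k^{TX}\circ f$, then $f$ is an isometry.
\end{thm}

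B\"ar and Ziemke \cite{BZ} streamlined the proof and derived the spectral flow
formula from the Atiyah--Patodi--Singer theorem. Further proofs, which also
cover products of hypersurfaces, were given by Lockman and Zeidler \cite{LZ},
using a Clifford-linear family index and the Bott class, and by Frenck, Schick
and Sch\"onlinner \cite{FSS}, using the index theorem for families. Each of
these proofs evaluates an index or a spectral flow through characteristic
classes or $K$-theory, and then estimates the curvature of a twisting bundle.

Our purpose is to dispense with this machinery. A map $u:M\to\Sp^n$ acts as an
involution $U$ on a sum of copies of the spinor bundle of $M$. With $D$ the
untwisted Dirac operator, put $D_s=(1-s)D-sUDU$. We make two observations.
First, the sharp estimate for $D_s$ follows by applying the untwisted
Lichnerowicz formula to $\phi$ and to $U\phi$ and interpolating. Second, $D_0$
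anticommutes with a constant involution $\tau$, while $D_{1/2}$ anticommutes
with $U$. Multiples of $\tau$ and $U$ can therefore be added at the two ends of
the half path $\{D_s:s\in[0,\frac12]\}$ without creating a kernel. When they
are large, the path can be closed up to a loop in which each preimage of a
regular value of $u$ carries one eigenvalue across zero. Thus the degree enters
directly, as a signed count of points, and the parity of $n$ plays no role.

The family $D_s$ is essentially that of \cite{LSW}, which \cite{LZ} uses in all
dimensions. Interpolating between gauge equivalent Dirac operators to force a
kernel goes back to Vafa and Witten \cite{VW}. We use the Gauss map as in
\cite{LSW}, and a parallel spinor in the equality case as in \cite{BZ}. The
localization is Witten's method \cite{Wi}, with standard estimates in the style
of \cite{Si,Zh}; Tony \cite{To} uses a related deformation to compute higher
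indices in scalar curvature geometry. That a sphere-valued mass term detects
the degree is familiar in physics from Goldstone and Wilczek \cite{GW}. What is
new here, to our knowledge, is the use of the two observations to prove
Theorem \ref{convex} without an index theorem.

Section 2 contains three lemmas of linear algebra. Section 3 treats maps to the
sphere and ends with the proof of Theorem \ref{sphere}. In Section 4 we compose
$f$ with the Gauss map to obtain Theorem \ref{convex}.

\section{Algebraic preliminaries}

\subsection{The exterior algebra}

We give exterior powers their induced inner products, and we identify vectors
with covectors by the metric.

\begin{defi}
A map $f:M\to N$ of Riemannian manifolds is \emph{$(1,\Lambda^2)$-contracting}
if $\abs{f^*\omega}\leqslant\abs{\omega}$ for all $x\in M$ and
$\omega\in\Lambda^2T^*_{f(x)}N$.
\end{defi}

\begin{lem}\label{isometry}
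Let $f:M\to N$ be a $(1,\Lambda^2)$-contracting map of closed $n$-manifolds,
where $n\geqslant3$ and $N$ is simply connected. Suppose that for each $x\in M$
some orthonormal basis $\{\epsilon^i\}$ of $T^*_{f(x)}N$ satisfies
$\abs{f^*(\epsilon^i\wedge\epsilon^j)}=1$ for all $i<j$. Then $f$ is an isometry.
\end{lem}

\begin{proof}
Let $\mu_1,\dots,\mu_n$ be the singular values of $\dd f_x$. The singular values
of $f^*$ on $2$-forms are the $\binom n2$ numbers $\mu_i\mu_j\leqslant1$, $i<j$.
Their squares add up to
$\sum_{i<j}\abs{f^*(\epsilon^i\wedge\epsilon^j)}^2=\binom n2$, so all of them
equal $1$. As $n\geqslant3$, this forces $\mu_i=1$ for all $i$. Thus $f$ is a
local isometry, hence a Riemannian covering, hence an isometry.
\end{proof}

\subsection{A space of spinors with two Clifford actions}

Write $\R^{n+1}=\R\oplus\R^n$, and let $S_n=\Lambda^*\mathbb{C}^n$ with its
standard Hermitian metric. For $e\in\R^n$ and $a\in\R$ define operators on $S_n$
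by
\[
c(e)=e\wedge{}-\iota_e,\qquad \hc(a,e)=a(-1)^{\deg}+e\wedge{}+\iota_e .
\]
For $e\in\R^n$ and $v\in\R^{n+1}$, the operator $c(e)$ is skew-adjoint,
$\hc(v)$ is self-adjoint, and
\begin{equation}\label{clifford}
c(e)^2=-\abs{e}^2,\qquad \hc(v)^2=\abs{v}^2,\qquad c(e)\hc(v)=-\hc(v)c(e).
\end{equation}

\begin{lem}\label{line}
Let $(e_1,\dots,e_n)$ be an oriented orthonormal basis of $\R^n$, and let
$(p,\epsilon_1,\dots,\epsilon_n)$ be an orthonormal basis of $\R^{n+1}$ with
orientation $\sigma=\pm1$. Then the $J_i=\hc(\epsilon_i)c(e_i)$ are commuting
self-adjoint involutions. Their common fixed space is a line, on which
$\hc(p)=\sigma$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{clifford}. Since $c(e_i)$ anticommutes
with $J_i$ and commutes with the other $J_j$, the $2^n$ joint eigenspaces have
equal dimension, which must be $1$. Up to a sign depending only on $n$, the
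product $\hc(p)J_1\cdots J_n$ is the product of the Clifford volume elements of
the two bases. It is therefore $\sigma$ times its value for the standard bases.
For those, $J_i$ is $-1$ on the monomials containing $e_i$ and $+1$ on the
others, so $J_1\cdots J_n=(-1)^{\deg}=\hc(p)$. Hence
$\hc(p)J_1\cdots J_n=\sigma$ in general.
\end{proof}

\subsection{Loops of self-adjoint operators}

A loop of bounded perturbations of a fixed operator has zero spectral flow. We
need only the following case of this well-known fact, which reduces to a
statement about Hermitian matrices.

\begin{lem}\label{loop}
Let $A$ be a self-adjoint operator with compact resolvent, and let $\tau$ be a
self-adjoint involution preserving $L=\ker A$. Let $V_t$, $t\in[-1,1]$, be a
norm continuous path of bounded self-adjoint operators with $V_{-1}=V_1$ and
with $V_t=t\tau$ near $t=0$. If $A+V_t$ is injective for all $t\neq0$, then
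$\tr(\tau|_L)=0$.
\end{lem}

\begin{proof}
Take $R>\max_t\norm{V_t}$, and let $E$ be the finite-dimensional spectral
subspace of $A$ for $[-R,R]$. Write
\[
A+V_t=\begin{pmatrix}a_t&b_t^*\\ b_t&d_t\end{pmatrix}
\quad\text{on }E\oplus E^\perp .
\]
By the Neumann series, $d_t$ has a bounded inverse that is continuous in $t$.
So $F_t=a_t-b_t^*d_t^{-1}b_t$ is a loop of Hermitian operators on $E$. If
$F_t\xi=0$, then $A+V_t$ annihilates $\xi-d_t^{-1}b_t\xi$. Hence $F_t$ is
nonsingular for $t\neq0$, and it has the same signature for all $t\neq0$. Near
$t=0$ we have $F_t=t\tau|_L\oplus F_t'$, where $F_0'=A|_{E\cap L^\perp}$ is
nonsingular. The signature thus jumps by $2\tr(\tau|_L)$ across $t=0$, and this
number must vanish.
\end{proof}

\section{Proof of Llarull's theorem}

In this section $M$ is a closed Riemannian spin $n$-manifold and
$u:M\to\Sp^n\subset\R^{n+1}$ is any map. We first estimate the operators $D_s$,
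and then show that one of them has a kernel if $\deg(u)\neq0$.

\subsection{A family of Dirac operators}

Let $\mathrm{Spin}(n)$ act on $S_n$ through $c$, and let $S\to M$ be the
associated bundle. It is a sum of copies of the usual spinor bundle, with spin
connection $\nabla$ and Dirac operator $D=\sum_ic(e_i)\nabla_{e_i}$. The
operator $D$ is self-adjoint in $L^2(S)$ with domain $H^1(S)$ and has compact
resolvent \cite[\S III.5]{LM}. It satisfies the Lichnerowicz formula
\cite[Theorem II.8.8]{LM}, which in terms of $L^2$ norms reads
\begin{equation}\label{lich}
\norm{D\phi}^2=\norm{\nabla\phi}^2+\frac14\int_Mk^{TM}\abs{\phi}^2 .
\end{equation}

For $v\in\R^{n+1}$, the operator $\hc(v)$ commutes with $\mathrm{Spin}(n)$. It
thus defines a parallel endomorphism of $S$, which anticommutes with $D$. Put
\[
U=\hc(u),\qquad K=DU+UD=\sum_ic(e_i)\hc(\dd u(e_i)).
\]
Both are self-adjoint endomorphisms of $S$, and $U^2=1$. For $s\in[0,1]$,
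consider the unitary connection $\nabla^s$ and its Dirac operator $D_s$, given by
\[
\nabla^s=(1-s)\nabla+s\,U\circ\nabla\circ U,\qquad D_s=(1-s)D-sUDU=D-sUK .
\]
Let $\rho_u(x)$ be the operator norm of $K^2-\abs{\dd u}^2$ on $S_x$, where
$\abs{\dd u}^2=\sum_i\abs{\dd u(e_i)}^2$.

\begin{prop}\label{estimate}
For all $s\in[0,1]$ and $\phi\in C^\infty(M,S)$,
\begin{equation}\label{lichs}
\norm{D_s\phi}^2\geqslant\norm{\nabla^s\phi}^2
+\frac14\int_M(k^{TM}-\rho_u)\abs{\phi}^2 .
\end{equation}
Moreover, for every orthonormal basis $\{\epsilon_i\}$ of $T_{u(x)}\Sp^n$, with
dual basis $\{\epsilon^i\}$,
\begin{equation}\label{rho}
\rho_u(x)\leqslant2\sum_{i<j}\abs{u^*(\epsilon^i\wedge\epsilon^j)}.
\end{equation}
\end{prop}

\begin{proof}
The function $q(s)=\norm{D_s\phi}^2-\norm{\nabla^s\phi}^2$ is a polynomial of
degree at most two. Applying \eqref{lich} to $\phi$ and to $U\phi$ gives
$q(0)=q(1)=\frac14\int_Mk^{TM}\abs{\phi}^2$. The coefficient of $s^2$ can be
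read off from $D_s=D-sUK$ and $\nabla^s=\nabla+sU\hc(\dd u)$. We get
\[
q(s)=\frac14\int_Mk^{TM}\abs{\phi}^2
-s(1-s)\int_M\bigl(\abs{K\phi}^2-\abs{\dd u}^2\abs{\phi}^2\bigr),
\]
and \eqref{lichs} follows because $0\leqslant s(1-s)\leqslant\frac14$.

With $\alpha^i=u^*\epsilon^i$ we have $K=\sum_ic(\alpha^i)\hc(\epsilon_i)$ at
$x$. By \eqref{clifford},
\[
K^2-\abs{\dd u}^2
=-\sum_{i<j}[c(\alpha^i),c(\alpha^j)]\,\hc(\epsilon_i)\hc(\epsilon_j).
\]
The commutator $[c(\alpha),c(\beta)]$ has norm $2\abs{\alpha\wedge\beta}$, as
one sees on replacing $\beta$ by its component orthogonal to $\alpha$. This
proves \eqref{rho}.
\end{proof}

\subsection{A harmonic spinor for the family}

\begin{thm}\label{kernel}
If $\deg(u)\neq0$, then $\ker D_s\neq0$ for some $s\in[0,\frac12]$.
\end{thm}

Fix a regular value $p\in\Sp^n$ of $u$. For $T>0$ put
\[
\tau=\hc(p),\qquad B=D+T(U-\tau).
\]
The zeroth order term $T\hc(u-p)$ vanishes exactly on the finite set
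$u^{-1}(p)$. Each point of this set contributes one approximate zero mode of
$B$, in the following sense. The proof is given in Section \ref{localization}.

\begin{prop}\label{local}
There are constants $C,\delta>0$ such that, for every large $T$, there is a
finite-dimensional $\tau$-invariant space $L\subset C^\infty(M,S)$ with
$\tr(\tau|_L)=\deg(u)$ and
\begin{align}
\norm{B\phi}&\leqslant CT^{1/3}\norm{\phi}
&&\text{for }\phi\in L,\label{small}\\
\norm{(B+t\tau)\phi}&\geqslant\delta T^{1/2}\norm{\phi}
&&\text{for }\phi\in H^1(S)\cap L^\perp,\ \abs{t}\leqslant T.\label{large}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{kernel}]
Take $T$ large. Let $P$ be the orthogonal projection onto $L$, and set
$A=(1-P)B(1-P)$ on $H^1(S)$. By \eqref{small} and the symmetry of $B$, both $BP$
and $PB$ are bounded by $CT^{1/3}$, so $\norm{A-B}\leqslant2CT^{1/3}$. In
particular, $A$ is self-adjoint with compact resolvent. The operator $A+t\tau$
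respects the splitting $L\oplus L^\perp$. It equals $t\tau$ on $L$, and by
\eqref{large} it is injective on $L^\perp$ for $\abs{t}\leqslant T$. Thus
$\ker A=L$, and $A+t\tau$ is injective for $0<\abs{t}\leqslant T$.

Suppose that $D_s$ is injective for all $s\in[0,\frac12]$. Consider the
following loop of bounded perturbations of $A$, made of six straight segments:
\[
\begin{array}{ccccc}
A+T\tau&\longrightarrow&D_{1/2}+TU&\longrightarrow&D_{1/2}\\[3pt]
\big\uparrow&&&&\big\downarrow\\[3pt]
A-T\tau&\longleftarrow&D-2T\tau&\longleftarrow&D
\end{array}
\]
The right side consists of the operators $D_s$, $s\in[0,\frac12]$. On the left
side, only the midpoint $A$ can fail to be injective. Since $U$ anticommutes
with $D_{1/2}=\frac12(D-UDU)$, and $\tau$ with $D$, we have
\begin{align*}
\norm{(D_{1/2}+rU)\phi}^2&=\norm{D_{1/2}\phi}^2+r^2\norm{\phi}^2,\\
\norm{(D-r\tau)\phi}^2&=\norm{D\phi}^2+r^2\norm{\phi}^2
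\end{align*}
for real $r$. This gives injectivity along the two horizontal segments on the
right. Taking $r=T$ and $r=2T$ respectively, it also gives injectivity along the
two on the left, because
\begin{align*}
\norm{(A+T\tau)-(D_{1/2}+TU)}&\leqslant\norm{A-B}+\tfrac12\norm{K}<T,\\
\norm{(A-T\tau)-(D-2T\tau)}&\leqslant\norm{A-B}+T<2T.
\end{align*}
Lemma \ref{loop} now yields $\deg(u)=\tr(\tau|_L)=0$, a contradiction.
\end{proof}

\subsection{Localization at the preimages of a regular value}\label{localization}

\begin{proof}[Proof of Proposition \ref{local}]
Below, $T$ is large. The positive constants $C$ and $\delta$ may change from
line to line, but do not depend on $T$, $t$ or $\phi$.

\medskip\noindent\textbf{Step 1: the local model.}
Let $z\in u^{-1}(p)$. Choose an oriented orthonormal basis $\{e_i\}$ of $T_zM$
and an orthonormal basis $\{\epsilon_i\}$ of $p^\perp$ with
$\dd u(e_i)=\mu_i\epsilon_i$ and $\mu_i>0$. The orientation $\sigma_z$ of
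$(p,\epsilon_1,\dots,\epsilon_n)$ is the sign of the Jacobian of $u$ at $z$, so
$\sum_z\sigma_z=\deg(u)$.

Take coordinates $y$ centered at $z$ with $\partial_i=e_i$ at $z$. Replacing
$y_1$ by the integral of the volume density from $0$ to $y_1$, we arrange that
the Riemannian measure is $\dd y$. Trivialize $S$ by parallel transport along
the coordinate rays. This trivialization is unitary and makes each $\hc(v)$,
$v\in\R^{n+1}$, constant. On $L^2(\R^n,S_z)$, consider
\[
Q=\sum_i\bigl(c(e_i)\partial_i+T\mu_iy_i\,\hc(\epsilon_i)\bigr).
\]
It anticommutes with $\tau$. With $J_i$ as in Lemma \ref{line},
\begin{equation}\label{oscillator}
Q^2=\sum_i\bigl(-\partial_i^2+T^2\mu_i^2y_i^2-T\mu_iJ_i\bigr).
\end{equation}
For $a>0$, the spectrum of $-\partial_y^2+a^2y^2$ on $\R$ consists of the simple
eigenvalues $a,3a,5a,\dots$, and the ground state is $e^{-ay^2/2}$. Hence
$\ker Q$ is spanned by
\[
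\psi_z=\exp\Bigl(-\frac T2\sum_i\mu_iy_i^2\Bigr)\xi_z,
\]
where $\xi_z$ spans the line fixed by the $J_i$, and $Q^2\geqslant2T\min_i\mu_i$
on $\psi_z^\perp$. By Lemma \ref{line}, $\tau\psi_z=\sigma_z\psi_z$.

By Taylor's formula, the first order coefficients of $B-Q$ are $O(\abs{y})$ and
its zeroth order coefficient is $O(1+T\abs{y}^2)$. Also, \eqref{oscillator}
gives $\sum_i\norm{\partial_i\phi}^2\leqslant\norm{Q\phi}^2+CT\norm{\phi}^2$.
So for $\phi\in H^1(S)$ supported in the ball $\abs{y}\leqslant2T^{-1/3}$,
\begin{equation}\label{error}
\norm{(B-Q)\phi}\leqslant CT^{-1/3}\norm{Q\phi}+CT^{1/3}\norm{\phi}.
\end{equation}

\medskip\noindent\textbf{Step 2: the space $L$.}
The balls $\abs{y}\leqslant2T^{-1/3}$ around the points of $u^{-1}(p)$ are
disjoint. Take a smooth function $\chi:M\to[0,1]$ supported in their union, with
$\chi=1$ on each ball $\abs{y}\leqslant T^{-1/3}$ and
$\abs{\dd\chi}\leqslant CT^{1/3}$. Let $L$ be spanned by the sections
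$\chi\psi_z$, each extended by zero outside its own ball. Then $L$ is
$\tau$-invariant and $\tr(\tau|_L)=\sum_z\sigma_z=\deg(u)$.

The Gaussian $\psi_z$ has width of order $T^{-1/2}=o(T^{-1/3})$, so
$\norm{\psi_z}\leqslant2\norm{\chi\psi_z}$. Since $Q\psi_z=0$, it follows that
$\norm{Q(\chi\psi_z)}\leqslant CT^{1/3}\norm{\chi\psi_z}$. Together with
\eqref{error} and the disjointness of the supports, this proves \eqref{small}.

\medskip\noindent\textbf{Step 3: the complement of $L$.}
Let $\phi\in H^1(S)\cap L^\perp$ and $\abs{t}\leqslant T$. Put $\phi_1=\chi\phi$
and $\phi_2=(1-\chi)\phi$. The restriction of $\phi_1$ to the ball around $z$ is
orthogonal to $\psi_z$. As $\tau$ anticommutes with $Q$, on this ball we have
\[
\norm{(Q+t\tau)\phi_1}\geqslant\norm{Q\phi_1}
\geqslant\delta T^{1/2}\norm{\phi_1}.
\]
Using \eqref{error} and summing squares over the balls, we obtain
$\norm{(B+t\tau)\phi_1}\geqslant\delta T^{1/2}\norm{\phi_1}$.

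Next, $B+t\tau=D+T\hc(u-ap)$ with $a=1-t/T\geqslant0$. As $u$ and $p$ are unit
vectors, $\abs{u-p}\leqslant\abs{u-ap}+\abs{1-a}\leqslant2\abs{u-ap}$. Since $p$
is a regular value and $M$ is compact, $\abs{u-p}\geqslant\delta T^{-1/3}$ on
the support of $\phi_2$. Therefore
\[
\begin{split}
\norm{(B+t\tau)\phi_2}^2
&=\norm{D\phi_2}^2+\int_M\bigl(T\langle K\phi_2,\phi_2\rangle
+T^2\abs{u-ap}^2\abs{\phi_2}^2\bigr)\\
&\geqslant(\delta T^{4/3}-CT)\norm{\phi_2}^2\geqslant T\norm{\phi_2}^2 .
\end{split}
\]
Finally, $[B+t\tau,\chi]=c(\dd\chi)$, so the two bounds give
\[
\delta T^{1/2}\norm{\phi}
\leqslant\norm{(B+t\tau)\phi_1}+\norm{(B+t\tau)\phi_2}
\leqslant2\norm{(B+t\tau)\phi}+CT^{1/3}\norm{\phi}.
\]
This proves \eqref{large}.
\end{proof}

\subsection{Rigidity}

\begin{prop}\label{equality}
If $\deg(u)\neq0$ and $k^{TM}\geqslant\rho_u$ on $M$, then $k^{TM}=\rho_u$ on $M$.
\end{prop}

\begin{proof}
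Theorem \ref{kernel} provides $s$ and $\phi\neq0$ with $D_s\phi=0$, and $\phi$
is smooth by elliptic regularity. Both terms on the right of \eqref{lichs} are
nonnegative, so both vanish. Thus $\nabla^s\phi=0$, and $\abs{\phi}$ is a
positive constant because $\nabla^s$ is unitary. It follows that the nonnegative
continuous function $k^{TM}-\rho_u$ has integral zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $u$ be the given map. At each point, \eqref{rho} gives
\[
\rho_u\leqslant2\sum_{i<j}\abs{u^*(\epsilon^i\wedge\epsilon^j)}
\leqslant n(n-1)\leqslant k^{TM}.
\]
By Proposition \ref{equality} these are equalities, and Lemma \ref{isometry}
applies.
\end{proof}

\section{Proof of Theorem \ref{convex}: strictly convex hypersurfaces}

The differential of the Gauss map $\mathbf{G}:X\to\Sp^n$ is the shape operator,
which is positive definite. So $\mathbf{G}$ is a covering of $\Sp^n$, and hence
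a diffeomorphism. In particular, $X$ is simply connected and
$u=\mathbf{G}\circ f$ has nonzero degree.

Given $x\in M$, let $\{\epsilon_i\}$ be an orthonormal basis of principal
directions in $T_{f(x)}X=T_{u(x)}\Sp^n$, with principal curvatures
$\lambda_i>0$. Then $u^*\epsilon^i=\lambda_if^*\epsilon^i$. By \eqref{rho}, the
hypotheses of the theorem and the Gauss equation,
\[
\rho_u(x)\leqslant2\sum_{i<j}\lambda_i\lambda_j
\abs{f^*(\epsilon^i\wedge\epsilon^j)}
\leqslant2\sum_{i<j}\lambda_i\lambda_j=k^{TX}(f(x))\leqslant k^{TM}(x).
\]
Proposition \ref{equality} forces equality throughout, at every $x$. As
$\lambda_i\lambda_j>0$, we get $\abs{f^*(\epsilon^i\wedge\epsilon^j)}=1$ for all
$i<j$. By Lemma \ref{isometry}, $f$ is an isometry. \qed

\end{document}
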